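\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb F}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{proj}
\DeclareMathOperator{\St}{St}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Three commutators and the solvable radical]{Three commutators determine the solvable radical of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an element $g$ of a finite group $G$ lies in the solvable radical $R(G)$ if and only if any three commutators $[g,a],[g,b],[g,c]$ generate a solvable subgroup. This was conjectured by Gordeev, Grunewald, Kunyavski\u\i\ and Plotkin, who obtained the bound seven. We also find all automorphisms of finite simple groups for which two commutators are not enough. They are the transpositions of symmetric and Fischer groups, and the reflections of symplectic, orthogonal and unitary groups over the smallest fields. Consequently, two commutators detect every $g\notin R(G)$ whose order modulo $R(G)$ is not $2$, $3$ or $6$.
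\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

By the Baer--Suzuki theorem, an element of a finite group belongs to the nilpotent radical as soon as it generates a nilpotent subgroup with each of its conjugates. For the solvable radical $R(G)$, it was shown in \cite{GKPS} that $g\in R(G)$ if and only if $\gen{g,x}$ is solvable for all $x\in G$.

Gordeev, Grunewald, Kunyavski\u\i\ and Plotkin \cite{GGKP1} asked how many conjugates of $g$, or how many commutators $[g,x]$, must be inspected in order to decide whether $g\in R(G)$. They proved that seven conjugates besides $g$ suffice, and their argument gives the same bound for commutators. They conjectured that the answer is three in both cases. For conjugates this was soon confirmed.

\begin{theorem}[\cite{FGG}, \cite{GGKP2}]\label{th:four}
An element $g$ of a finite group $G$ lies in $R(G)$ if and only if $\gen{g,g^a,g^b,g^c}$ is solvable for all $a,b,c\in G$.
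\end{theorem}

Two conjugates are enough if $g$ has prime order at least $5$ \cite{Gu1}, \cite{GGKP3}. The proofs of these results begin by replacing $g$ with a power of prime order. The condition on commutators does not obviously pass to powers, and there the bound has stayed at seven; see \cite[Section~2.2]{Nam}, where the conjecture is recorded in 2026. Our first result proves it.

\begin{theorem}\label{th:three}
An element $g$ of a finite group $G$ lies in $R(G)$ if and only if $\gen{[g,a],[g,b],[g,c]}$ is solvable for all $a,b,c\in G$.
\end{theorem}

This strengthens Theorem \ref{th:four}: if any four conjugates of $g$ lie in a \emph{coset} of a solvable subgroup, then $g\in R(G)$. Transpositions in $S_5$ show that three cannot be replaced by two. We go on to determine when this happens. The following terms are adapted from \cite{GGKP1}.

\begin{defn}
An automorphism $g$ of a finite group $H$ is \emph{$k$-radical} on $H$ if any $k$ commutators $[g,x]$, $x\in H$, generate a solvable group. For $g\in G\setminus R(G)$, let $\kappa(g)$ be the least $k$ such that $g$ is not $k$-radical on $G$. Let $\kappa(G)$ be the maximum of these numbers.
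\end{defn}

Call a nondegenerate space $V$ \emph{small} if it is symplectic or orthogonal over $\F_2$ or $\F_3$, or unitary over $\F_4$. A \emph{reflection} of $V$ is an isometry $r$ with $\rk(r-1)=1$. Thus transvections count as reflections.

\begin{theorem}\label{th:main}
Let $S$ be a finite nonabelian simple group and let $1\ne g\in\Aut(S)$. Then $g$ is $2$-radical on $S$ if and only if, up to isomorphism of pairs $(S,g)$, one of the following holds:
\begin{enumerate}
\item[(i)] $S=A_n$ and $g$ is a transposition;
\item[(ii)] $S$ is the simple classical group of a small space $V$, and $g$ is induced by a reflection of $V$;
\item[(iii)] $S=Fi_{22}$, $Fi_{23}$ or $Fi_{24}'$, and $g$ is a $3$-transposition.
\end{enumerate}
\end{theorem}

We call these automorphisms \emph{exceptional}. They are involutions, apart from the transvections of $PSp_{2m}(3)$ and the reflections of order $3$ of $U_n(2)$.

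\begin{corollary}\label{cor:two}
Let $G$ be finite and $g\in G\setminus R(G)$. Then $\kappa(g)=2$ unless $g$ normalizes each simple factor of the socle of $G/R(G)$ and induces on it a trivial or exceptional automorphism. In particular, $\kappa(g)=2$ unless $gR(G)$ has order $2$, $3$ or $6$.
\end{corollary}

\begin{corollary}\label{cor:simple}
A finite nonabelian simple group $S$ has $\kappa(S)=3$ if it is isomorphic to one of
\begin{gather*}
Sp_{2m}(2)\ (m\ge3),\quad PSp_{2m}(3)\ (m\ge2),\quad \Omega_{2m+1}(3)\ (m\ge3),\\
U_n(2)\ (n\ge4),\quad Fi_{22},\quad Fi_{23}.
\end{gather*}
Otherwise $\kappa(S)=2$.
\end{corollary}

\begin{remark}
In \cite{GGKP1} only inner automorphisms of simple groups were classified, and $\kappa(S)$ was left undetermined for groups of Lie type of unbounded rank in characteristic $2$ and over $\F_3$. An involution is $2$-radical exactly when any three of its conjugates generate a solvable group. That case of Theorem \ref{th:main} is essentially due to Guest \cite[Theorem 1.6]{Gu2}; the reflections of even-dimensional orthogonal groups over $\F_3$ should be added to his table. Our proof does not use that result.
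\end{remark}

\begin{remark}
We do not claim a converse to Corollary \ref{cor:two} for arbitrary $G$, since conjugates of $g$ may induce exceptional automorphisms of different classes on the same factor. All three orders do occur, as $S_5\times PSp_4(3)$ shows.
\end{remark}

The proof uses the classification of finite simple groups, data from \cite{Atlas} and \cite[\S5.3]{GLS}, and the following results on inner automorphisms. Some of these were obtained by machine; we need no further machine computation.

\begin{theorem}[{\cite[Theorems 1.11, 1.15, Propositions 3.1, 9.1, Table 1, \S6]{GGKP1}}]\label{th:known}\leavevmode
\begin{enumerate}
\item[(a)] A finite nonabelian simple group has no nontrivial $3$-radical element.
\item[(b)] The groups $A_8$, $L_3(3)$, $L_4(3)$, $PGL_4(3)$, $U_3(3)$, $G_2(3)$, $G_2(5)$, ${}^2F_4(2)'$ and ${}^3D_4(q)$, $q=2,3,5$, have no nontrivial $2$-radical element.
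\item[(c)] Each of $U_4(2)$ and $U_5(2)$ has exactly three classes of nontrivial $2$-radical elements, of orders $2,3,3$.
\item[(d)] The only nontrivial $2$-radical elements of sporadic simple groups are the $3$-transpositions of $Fi_{22}$ and $Fi_{23}$.
\end{enumerate}
\end{theorem}

\subsection{Notation and conventions}

Groups act on the right, $x^{-g}=(x^{-1})^g$, and $[g,x]=g^{-1}g^x=x^{-g}x$. An element is $k$-radical if and only if any $k+1$ of its conjugates lie in a coset of a solvable subgroup, so the choice of commutator convention is immaterial. For $g\in\Aut(S)$ we put
$$D=\{[g,x]:x\in S\}.$$
Group names follow \cite{Atlas}; in particular $U_n(q)$ acts on a space over $\F_{q^2}$. For buildings we refer to \cite{AB}.

Section \ref{sec:red} derives the other results from Theorem \ref{th:main}. Sections \ref{sec:alt}--\ref{sec:spor} prove that theorem. As in \cite{GGKP1}, we pass to Levi factors. We do so not only when $g$ stabilizes a residue of the building, but also when it maps a residue to a parallel one. Such induced automorphisms are a basic tool in the work of Parkinson, Van Maldeghem and their coauthors on displacement \cite{PV}, \cite{NPV}, from which we borrow this point of view.

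\section{Reduction theorem}\label{sec:red}

\begin{lemma}\label{lem:basic}
Let $g$ be $2$-radical on $H$.
\begin{enumerate}
\item[(a)] $g$ is $2$-radical on every $g$-invariant section of $H$.
\item[(b)] If such a section is a direct product of nonabelian simple groups, then $g$ normalizes each factor.
\item[(c)] If $H=S$ is simple and $g\ne1$, then no element of $D$ has all its solvable overgroups inside one proper subgroup of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear. Part (b) is the argument of \cite[\S2]{GGKP1}: if $g$ moves a factor $S_1$ and $x\in S_1$, then $[g,x]$ projects to $x$ in $S_1$, and $S_1$ is $2$-generated. Part (c) holds because $D$ generates $[S,g]=S$.
\end{proof}

\begin{prop}\label{prop:exc}
An exceptional automorphism is $2$-radical but not $3$-radical.
\end{prop}

\begin{proof}
Any three members of a class of $3$-transpositions generate a solvable group \cite{Fi}. Let $H$ be generated by three reflections of a small space $V$ of characteristic $p$, and put $U=[V,H]$. Then $\dim U\le3$, and $H$ acts trivially on $V/U$ and on $U\cap U^\perp$. So $H$ is an extension of a $p$-group by a subgroup of $Sp_2(2)$, $Sp_2(3)$, $GO_3(3)$ or $GU_3(2)$, and is solvable.

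If $g$ is an involution, then $\gen{[g,a],[g,b],[g,c]}$ has index at most $2$ in $\gen{g,g^a,g^b,g^c}$, so $g$ is not $3$-radical by Theorem \ref{th:four}. If $g$ has order $3$, it induces a nontrivial inner automorphism on a section $PSp_4(3)$ or $U_4(2)$, and Theorem \ref{th:known}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:three} and the corollaries, given Theorem \ref{th:main}]
If $g\in R(G)$, all commutators $[g,x]$ lie in $R(G)$. For the converse we may assume that $R(G)=1$, that $g\neq1$, and that $g$ is $2$-radical. The socle of $G$ is a product of nonabelian simple groups and has trivial centralizer. By Lemma \ref{lem:basic} and Theorem \ref{th:main}, $g$ normalizes each factor and acts on it trivially or exceptionally. Hence $g^6=1$, which gives Corollary \ref{cor:two}. At least one of these actions is nontrivial, so $g$ is not $3$-radical by Proposition \ref{prop:exc}. Corollary \ref{cor:simple} lists the groups for which an exceptional automorphism is inner.
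\end{proof}

It remains to prove the ``only if'' part of Theorem \ref{th:main}. \emph{From now on, $g\ne1$ is a $2$-radical automorphism of a nonabelian simple group $S$, and we argue by induction on $|S|$.}

Each $g$-invariant irreducible character $\chi$ of $S$ extends to a character $\tilde\chi$ of $\gen{S,g}$. Put $m_\chi=|\tilde\chi(g)|^2$. By Schur's lemma the mean of $\chi([g,x])$ over $x\in S$ is $m_\chi/\chi(1)$, and it is $0$ for noninvariant $\chi$. Therefore $\sum m_\chi=|C_S(g)|$, and
\begin{equation}\label{eq:char}
D\cap h^S\ne\emptyset\iff \sum_\chi m_\chi\overline{\chi(h)}/\chi(1)\ne0 .
\end{equation}

Call a prime $r$ \emph{isolated} in $S$ if a Sylow $r$-subgroup $C$ is self-centralizing of order $r$ and is normal in all its solvable overgroups. Let $X$ be the set of $g$-invariant irreducible characters whose mean value on $C\setminus\{1\}$ is negative.

\begin{lemma}\label{lem:isol}
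If $r$ is isolated, then $D$ contains no element of order $r$, and $\sum_{\chi\in X}m_\chi/\chi(1)\ge1$. In particular, if $\chi(1)\ge d$ for all $\chi\in X$, then $|C_S(g)|>d$.
\end{lemma}

\begin{proof}
The first claim is Lemma \ref{lem:basic}(c). So the sum in \eqref{eq:char} vanishes for all $h\in C\setminus\{1\}$. Take its mean over these $h$. The trivial character contributes $1$, and by Brauer's theory of blocks of defect one each $\chi$ has mean value at least $-1$.
\end{proof}

\section{Alternating groups}\label{sec:alt}

\begin{prop}\label{prop:alt}
If $S=A_n$ and $g\in S_n$, then $g$ is a transposition, or $n=6$ and $g$ is a triple transposition.
\end{prop}

\begin{proof}
Two $3$-cycles whose supports share exactly one point generate $A_5$. Suppose $g$ has a cycle $(1\,2\,3\,4\,5\dots)$. Then the commutators with $(1\,2\,3)$ and $(2\,3\,4)$ are $3$-cycles with supports $\{1,2,4\}$ and $\{2,3,5\}$, a contradiction.

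So all cycles have length at most $4$. Then $g^{S_n}=g^{A_n}$, and $D$ contains the elements $[g,(i\,j)]=(ig\;\,jg)(i\,j)$. Suppose $g$ has a cycle $(1\,2\,3\dots)$ and moves a point $j$ outside it. Then the commutators with $(1\,2)$ and $(1\,j)$ generate $A_5$. If $g=(1\,2\,3)$, use $(1\,4)$ and $(2\,5)$. If $g$ maps $1\mapsto2$, $3\mapsto4$ and fixes $5$, use $(1\,5)$ and $(3\,5)$. This leaves transpositions and involutions without fixed points. For $n\ge8$ the latter act nontrivially on a subgroup $A_8$ as inner automorphisms, contrary to Theorem \ref{th:known}(b).
\end{proof}

The two classes in $S_6$ are fused in $\Aut(A_6)$. The other automorphisms of $A_6\cong L_2(9)$ are treated in \S\ref{ss:rank1}.

\section{Commutators in groups of Lie type}\label{sec:tools}

Let $S$ be of Lie type over $\F_q$, of characteristic $p$, with building $\Delta$. Rank means the rank of $\Delta$. Sections \ref{sec:small} and \ref{sec:large} prove the following form of Theorem \ref{th:main}, which is the one carried by the induction.

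\begin{theorem}\label{th:lie}
If the rank is one, then either $S=L_2(4)$ or $L_2(9)$ and $g$ is an involutory field automorphism, or $S=L_2(5)$ and $g$ is an outer involution. If the rank is at least two, then $\Delta$ is the building of a small space $V$, and $g$ is induced by a reflection of $V$.
\end{theorem}

The rank one examples are transpositions of $S_5$ and $S_6$. Only the one in $L_2(5)$ acts on $\Delta$ without fixed points. The space $V$ is not always determined by $\Delta$: a quadrangle has a dual, and in type $D_4$ there are three choices. Type $A_3$ is the building of $O_6^+(q)$.

\subsection{Two matrix computations}

\begin{lemma}\label{lem:sl2}
Let $q\ge4$, $\eta\in\F_q^*$, $\sigma\in\Aut(\F_q)$, and
$$h(t)=\begin{pmatrix}1&0\\ \eta t^\sigma&1\end{pmatrix}\begin{pmatrix}1&t\\0&1\end{pmatrix}.$$
Some two of the matrices $h(t)$, $t\in\F_q$, generate a nonsolvable group, except possibly in the following cases: $q=4$, $\sigma\ne1$; $q=5$, $\eta=\pm2$; $q=9$, $\sigma\ne1$, $\eta=\pm1$.
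\end{lemma}

\begin{proof}
Put $f(t)=\eta t^{1+\sigma}$. Then $\tr h(t)=2+f(t)$, and $h(s)^{-1}h(t)$ is conjugate to $h(t-s)$. Fricke's identity gives
\begin{equation}\label{eq:fricke}
\tr[h(s),h(t)]-2=\eta^2(st^\sigma-ts^\sigma)^2-f(s)f(t)f(t-s).
\end{equation}
The group $\gen{h(s),h(t)}$ is absolutely irreducible when this is nonzero. If it is also solvable, its image in $L_2(q)$ is dihedral, or $A_4$ or $S_4$ with $p$ odd, by Dickson's theorem.

Let $p=2$, and let $s,t$ be distinct and nonzero. Multiplying $s$ and $t$ by $\lambda$ multiplies the two terms on the right of \eqref{eq:fricke} by $N^2$ and $N^3$, where $N=\lambda^{1+\sigma}$. Unless $q=4$ and $\sigma\ne1$, we can choose $N\ne1$. So we may assume that \eqref{eq:fricke} is nonzero. Neither generator has trace zero, so the group is not dihedral.

Let $p$ be odd, $s=-t\ne0$ and $x=f(t)$. Both generators have trace $2+x$, their quotient has trace $2+4x$, and their commutator has trace $2-4x^3\ne2$. Suppose the group is solvable. Then the common order of the generators in $L_2(q)$ is $2$, $3$ or $4$.
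\begin{itemize}
\item Order $2$ gives $x=-2$.
\item For order $3$ the image is $A_4$, so $2+x=\pm1$ and $2-4x^3=0$. Thus $x=-1$, $p=3$, or $x=-3$, $p\in\{5,11\}$.
\item For order $4$ the image is $S_4$, so $(2+x)^2=2$ and $2+4x=\pm1$. Thus $x=-1/4$, $p=17$, or $x=-3/4$, $p=7$.
\end{itemize}
So $x$ lies in a subset of $\F_p$ of size at most two, which is $\{\pm2\}$ for $p=5$. The function $f$ takes $(q-1)/2$ nonzero values if $\sigma=1$, and at least $\sqrt q-1$ in any case. It therefore takes a value outside this subset, apart from the listed cases.
\end{proof}

\begin{lemma}\label{lem:sl3}
Let $Q_1,Q_2$ be the unipotent radicals of two opposite maximal parabolic subgroups of $SL_2(q)$, $q\ge4$, or of $SL_3(q)$. Then $Q_1Q_2$ contains two elements generating a nonsolvable group.
\end{lemma}

\begin{proof}
For $q\ge4$ use Lemma \ref{lem:sl2} with $\eta=1$, $\sigma=1$. Let $q\le3$. Up to inversion, $Q_1Q_2$ contains $d=1+E_{12}+E_{31}$ and $d'=1+E_{13}+E_{21}$. These are regular unipotent elements with no common proper nonzero invariant subspace. For $q=2$ they have order $4$, while an irreducible solvable subgroup lies in $7{:}3$. For $q=3$ they have order $3$, and $dd'^{-1}$ has trace $1$ and an eigenvalue $1$, hence order $4$. So they lie in neither of the irreducible maximal subgroups $13{:}3$ and $S_4$.
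\end{proof}

\subsection{Residues}

For a residue $R$, let $L_R$ be the group induced on $R$ by $O^{p'}(P)$, where $P$ is the stabilizer of $R$. It is a direct product of groups of Lie type, one for each component of $R$. Residues are \emph{parallel} if the projections between them are bijective; equal and opposite residues are parallel. If $R$ is parallel to $Rg$, let $g_R$ denote $g$ followed by $\pr_R$. This is an automorphism of $R$, which may permute types.

\begin{lemma}\label{lem:res}\leavevmode
\begin{enumerate}
\item[(a)] If $R$ is parallel to $Rg$, then $g_R$ is $2$-radical on $L_R$.
\item[(b)] For any $R$, let $Q_1,Q_2\le L_R$ be the unipotent radicals of the stabilizers of $\pr_R(Rg)$ and $\pr_R(Rg^{-1})$. Then each element of $Q_1Q_2$ is induced by an element of $D\cap P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The group $P\cap P^{g^{-1}}$ contains a Levi complement of $P$. For $x$ in this group, $x^g$ stabilizes $R$ and $Rg$, so it commutes with the projection. Hence $[g,x]$ acts on $R$ as $[g_R,x]$.

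(b) Let $Q=O_p(P)$. The groups $Q_1$ and $Q_2$ are the images of $Q^g\cap P$ and $Q^{g^{-1}}\cap P$. For $x_1\in Q\cap P^{g^{-1}}$ and $x_2\in Q^{g^{-1}}\cap P$ we have $[g,x_1x_2]\equiv x_1^{-g}x_2\pmod Q$.
\end{proof}

Combining (b) with Lemma \ref{lem:sl3} gives:

\begin{corollary}\label{cor:proj}
Suppose a component of $R$ has group $L_2(K)$, $|K|\ge4$. If $Rg$ and $Rg^{-1}$ project to single chambers of this component, then these chambers coincide.
\end{corollary}

Let $\delta$ be the Weyl distance, $w_0$ the longest element of the Weyl group, and $\theta$ the permutation of types induced by $g$. We call $\delta(c,cg)$ the \emph{displacement} of the chamber $c$. Let $\pi$ be an $s$-panel, and let $w$ be the shortest element of $\gen s\delta(c,cg)\gen{\theta(s)}$ for $c\in\pi$. There are two standard alternatives.
\begin{enumerate}
\item[(P)] If $sw=w\theta(s)$, then $\pi$ is parallel to $\pi g$. The displacement of $c\in\pi$ is $w$ if $g_\pi$ fixes $c$, and $sw$ otherwise.
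\item[(N)] Otherwise $a=\pr_\pi(\pi g)$ and $b=\pr_\pi(\pi g^{-1})$ are chambers. The displacement of $c\in\pi$ is $s^iw\theta(s)^j$ with $i,j\in\{0,1\}$, where $i=0$ only for $c=a$, and $j=0$ only for $c=b$. As $|\pi|\ge3$, the displacement $sw\theta(s)$ occurs.
\end{enumerate}

Part (b) of the next lemma is Gow's argument \cite{Gow}, applied to a possibly outer automorphism.

\begin{lemma}\label{lem:aniso}\leavevmode
\begin{enumerate}
\item[(a)] If $R$ is a minimal $g$-invariant residue (possibly $\Delta$), then $g$ maps some chamber of $R$ to a chamber opposite to it in $R$.
\item[(b)] If $g$ stabilizes no proper residue, then $D$ meets every class $h^S$ with $p\nmid|C_S(h)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may work in the building $R$ and assume it has positive rank. Its reduced homology is the Steinberg module $\St$, concentrated in top degree. No nonempty simplex is invariant, so the Hopf trace formula gives $\tr(g,\St)=\pm1$.

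Let $T_w$ be the Hecke operators on the $\F_p$-space spanned by the chambers. They satisfy $T_{w_0}T_s=-T_{w_0}$. Hence $(-1)^{\ell(w_0)}T_{w_0}$ is a projection onto $\bigcap_s\ker(1+T_s)=\St\otimes\F_p$, and it commutes with $g$. The number of chambers mapped to an opposite chamber is thus congruent to $\tr(gT_{w_0})=\pm1$ modulo $p$.

(b) We have $m_{\St}=1$ and $\St(h)=\pm1$, and no other character degree is divisible by $|S|_p$. All numerators in \eqref{eq:char} are algebraic integers, so the Steinberg term cannot cancel.
\end{proof}

\begin{lemma}\label{lem:lang}
If $g$ is an involutory field or graph-field automorphism, then every involution of $C_S(g)$ is $2$-radical on $C_S(g)$.
\end{lemma}

\begin{proof}
For such an involution $t$, the element $gt$ is conjugate to $g$ in $\Aut(S)$ by \cite[Proposition 4.9.1]{GLS}. It acts on $C_S(g)$ as $t$.
\end{proof}

\section{Groups of Lie type of small rank}\label{sec:small}

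\subsection{Six small groups}

\begin{prop}\label{prop:six}
The group $S$ is not $L_3(3)$, $U_3(3)$ or ${}^2F_4(2)'$. If $S=G_2(3)$, then $g$ is an outer involution. If $S=U_3(4)$ or $U_3(9)$, then $g$ does not generate $\Out(S)\cong C_4$.
\end{prop}

\begin{proof}
By Theorem \ref{th:known}(b), in every case we may assume that $g$ generates $\Out(S)$. The table, read from \cite{Atlas}, gives an isolated prime $r$, a number $d$ as in Lemma \ref{lem:isol}, and all such classes with $|C_S(g)|>d$. The symbol $n_c$ denotes a class of elements of order $n$ with $|C_S(g)|=c$.
$$\begin{array}{c|cccccc}
S&L_3(3)&U_3(3)&U_3(4)&U_3(9)&G_2(3)&{}^2F_4(2)'\\ \hline
r&13&7&13&73&13&13\\
d&12&6&12&72&64&675\\
\text{classes}&2_{24},\,4_{24}&2_{24},\,4_{24}&-&-&2_{1512}&-
\end{array}$$
In the first two columns, the character of degree $d$ has $m_\chi=0$ on the listed classes, and any other member of $X$ has degree greater than $24$. Lemma \ref{lem:isol} now gives the result.
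\end{proof}

\subsection{Rank one}\label{ss:rank1}

Here $S$ is $2$-transitive on the points of $\Delta$. Fix a point $a$ moved by $g$.

\emph{Case $L_2(q)$.} Let $A$ be the root group at $a$. In suitable coordinates the commutators $x^{-g}x$, $x\in A$, are the matrices $h(t)$ of Lemma \ref{lem:sl2}, where $\sigma$ is the field automorphism associated with $g$. Up to sign and squares, $\eta$ is the determinant of the linear part of $g$. Hence $q\in\{4,5\}$, or $q=9$ and $g\in P\Sigma L_2(9)\cong S_6$. Proposition \ref{prop:alt} completes this case, and with it the alternating groups.

\emph{Case $U_3(q)$.} Let $A$ be the group of transvections at $a$. Then $\gen{A,A^g}\cong SL_2(q)$, and Lemma \ref{lem:sl2} applies in the same way, with $\sigma$ restricted to $\F_q$. Together with Proposition \ref{prop:six}, this leaves only $q=5$.

In $U_3(5)$ the prime $7$ is isolated, so $g$ fixes a point by Lemmas \ref{lem:isol} and \ref{lem:aniso}(b). Let $U$ be the Sylow $5$-subgroup at this point. Every solvable subgroup of order divisible by $5$ lies in a Borel subgroup \cite{Atlas}, and an element of order $5$ lies in only one Borel subgroup. So $D\cap U=\{1\}$ by Lemma \ref{lem:basic}(c), and $g$ centralizes $U$. Then $g$ is a transvection. It acts with order $5$ on a section $L_2(5)$, which is impossible.

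\emph{Case ${}^2B_2(q)$, $q\ge8$, or ${}^2G_2(q)$, $q\ge27$.} Let $t$ generate the stabilizer of $a$ and $ag^{-1}$, which is cyclic of order $q-1$. Then $[g,t]$ fixes $a$. Modulo the unipotent radical at $a$ it equals $t^{1+\sigma}$, because the Weyl group inverts the torus. As $\sigma$ has odd order, $t^{1+\sigma}$ has order $(q-1)/(2,q-1)$. So some power $h$ of $[g,t]$ has odd prime order dividing $q-1$, and fixes exactly two points $a,a'$.

By the lists of subgroups in \cite{Su} and \cite{Kl}, a solvable overgroup of $h$ fixes $a$, fixes $a'$, or stabilizes $\{a,a'\}$. Hence each $c\in g^S$ satisfies one of
$$(ag^{-1})c=a,\qquad (ag^{-1})c=a',\qquad (a'g^{-1})c=a'.$$
Let $n\ge65$ be the number of points, and $\varphi$ the proportion of them fixed by $g$. By $2$-transitivity, each equation holds for a proportion at most $\max(\varphi,1/(n-1))$ of $g^S$. So $\varphi\ge1/3$. Then $g$ fixes two points, and it fixes $1+|C_U(g)|$ points in all, where $U$ is the unipotent radical at one of them. But $g$ acts on $U/\Phi(U)\cong\F_q$ as a nontrivial semilinear map, with at most $q^{1/3}$ fixed vectors. So $|C_U(g)|\le(n-1)/4$, a contradiction.

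The group ${}^2G_2(3)'\cong L_2(8)$ has already been covered.

\subsection{Rank two}\label{ss:rank2}

We postpone $L_3(q)$ to \S\ref{ss:lin}, so $\Delta$ is a generalized $m$-gon with $m\in\{4,6,8\}$. The groups $G_2(2)'\cong U_3(3)$ and ${}^2F_4(2)'$ have been excluded. For $Sp_4(2)'\cong A_6$, the two classes found above are the transvections for the quadrangle and for its dual. We treat $PSp_4(3)$ as $U_4(2)$.

\begin{lemma}
The automorphism $g$ preserves types.
\end{lemma}

\begin{proof}
Otherwise $S=Sp_4(2^f)$, $f\ge2$, or $S=G_2(3^f)$. It suffices to show that $g^2=1$, for then $C_S(g)$ is a Suzuki or Ree group, and Lemma \ref{lem:lang} contradicts \S\ref{ss:rank1}. By Proposition \ref{prop:six} we may assume $q\ge4$.

Let $x$ be a vertex of the incidence graph. The distance $d$ from $x$ to $xg$ is odd, hence less than $m$. Let $x=x_0,x_1,\dots,x_d=xg$ be the geodesic. By Corollary \ref{cor:proj}, the geodesic from $x$ to $xg^{-1}$ also passes through $x_1$, so $x_1g=x_{d-1}$. Repeating this with $x_1,x_2,\dots$ shows that $g$ reverses the middle edge. Thus every vertex is within distance $m/2-1$ of a vertex fixed by $g^2$.

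Let $g^2$ fix $a$, and let $x$ be adjacent to $a$. Extend $a,x$ to a path of length $m/2$, and continue by at most $m/2-1$ steps to a fixed vertex $e$. After cancellation we have a path from $a$ to $e$ of length less than $m$ that still starts with $a,x$. It is the unique geodesic, so $g^2$ fixes $x$. By connectedness, $g^2=1$.
\end{proof}

The groups $G_2(3)$ and $G_2(5)$ are now excluded by Theorem \ref{th:known}(b). In all remaining groups the panels of some type $t$ have group $L_2(K)$ with $|K|\ge4$. If there is a choice, take the larger field. Let $s$ be the other type.

\begin{lemma}\label{lem:min}
A displacement $v$ of minimal length lies in $\{1,s,t,w_0\}$. If $v\ne1$, then for each generator occurring in $v$, the group of the corresponding panels is solvable or is $L_2(5)$.
\end{lemma}

\begin{proof}
Suppose $v$ has even length and $v\ne1,w_0$. Then exactly one of $tv$, $vt$ is shorter than $v$. So $a\ne b$ in (N), contrary to Corollary \ref{cor:proj}. If $v$ has odd length at least $3$, then (N), applied to the first letter of $v$, yields a shorter displacement. If $v\in\{s,t,w_0\}$, then by (P) and minimality $g_\pi$ has no fixed chamber on the panels $\pi$ in question. Now apply Lemma \ref{lem:res}(a) and \S\ref{ss:rank1}.
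\end{proof}

\begin{lemma}\label{lem:fix}
If both panel groups are nonsolvable, then $g$ fixes no chamber.
\end{lemma}

\begin{proof}
On a panel containing a fixed chamber, $g$ is trivial or is a field involution of $L_2(4)$ or $L_2(9)$. If the field automorphism associated with $g$ is trivial, then all neighbours of a fixed chamber are fixed, and $g=1$.

Otherwise both panel groups are $L_2(q)$ with $q\in\{4,9\}$, and $S$ is $PSp_4(q)$ or $G_2(q)$. Each panel containing a fixed chamber contains at least three of them, so $g$ fixes two opposite chambers. Moreover $g^2$ fixes all their neighbours, so $g^2=1$ by \cite[Theorem 4.1.1]{Ti}. Lemma \ref{lem:lang} then makes all involutions of $A_6$, $U_4(2)$, $U_3(3)$ or $G_2(3)$ $2$-radical. This contradicts Proposition \ref{prop:alt} or Theorem \ref{th:known}.
\end{proof}

These two lemmas leave $PSp_4(5)$, $U_5(2)$, and the groups ${}^3D_4(q)$ and $U_4(q)$ with $q\in\{2,3,5\}$.

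\smallskip
\emph{Case ${}^3D_4(q)$.} By Theorem \ref{th:known}(b), $g$ is outer. It therefore induces an automorphism of $L_2(q^3)$ with nontrivial field part on any $t$-panel parallel to its image. So there is no such panel, and $v=s$ in Lemma \ref{lem:min}. But then by (N) the displacements $tst$ and $ststs$ occur, and $ststs$ commutes with $t$. This is a contradiction.

\smallskip
\emph{Case $PSp_4(5)$.} Regard $g$ as an element of $SO_5(5)$. Since $\Omega_4^-(5)\cong L_2(25)$, it is scalar on each invariant hyperplane of minus type. Suppose an eigenspace of $g$ contains a nondegenerate $2$-space. Then it contains a vector $e$ with $e^\perp$ of minus type, and $g$ is scalar on $e^\perp$. Repeating this with a vector of the same norm in $e^\perp$ gives $g=1$.

So it suffices to find such an eigenspace. The generalized $1$-eigenspace $V_1$ has odd dimension, and $\dim V_1\ne5$ by Lemma \ref{lem:fix}. If $\dim V_1=3$, then $g$ is trivial on $V_1$, because $\Omega_3(5)\cong L_2(5)$. Let $\dim V_1=1$. If $V_1^\perp$ has minus type, $g$ is scalar on it. Otherwise $g$ acts on it as $a\otimes b$, with $a,b\in GL_2(5)$ and $\det a\det b=1$. By \S\ref{ss:rank1}, each of $a,b$ is scalar, or has trace zero and nonsquare determinant. Both must be of the same kind, so $g^2=1$ and $g=-1$ on $V_1^\perp$.

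\smallskip
\emph{Unitary groups, $g$ linear.} For $q=2$ the automorphism $g$ is inner, and the reflections account for the three classes in Theorem \ref{th:known}(c).

Let $g\in GU_4(q)$, $q\in\{3,5\}$. By \S\ref{ss:rank1}, $g$ is scalar on each invariant totally isotropic line, and on each invariant nondegenerate $3$-space. If $g$ had a nonisotropic eigenvector $e$, it would be scalar on $e^\perp$, and then on $e'^\perp$ for nonisotropic $e'\in e^\perp$. So all eigenvectors are isotropic.

By Lemma \ref{lem:min} there is an eigenvector $v$. If $g$ had no isotropic eigenvector on $v^\perp/v$, it would have two distinct eigenvalues there, and one of them would give a nonisotropic eigenvector in $v^\perp$. So there is an invariant totally isotropic line $L$. Let $g$ act as $\mu$ on $L$ and as $\mu'$ on $V/L$.

We find an isotropic $u\notin L$ such that $g$ stabilizes the line $\gen u+(u^\perp\cap L)$ and is not scalar on it, which is a contradiction. If $\mu'\ne\mu$, take a $\mu'$-eigenvector. Otherwise scale $g$ so that $\mu=\mu'=1$. The skew-hermitian form $(u(g-1),w)$ on $V/L$ has a nonzero isotropic vector; lift it to an isotropic $u\in V$. Here $ug\ne u$, since a $3$-space contains nonisotropic vectors.

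\smallskip
\emph{Unitary groups, $g$ not linear.} As $q$ is prime, $\beta(u,w)=(u,wg)$ is a nondegenerate bilinear form. Let $L$ be a totally isotropic line. If $\beta|_L$ is nondegenerate, then $L$ is opposite to $Lg$, and $g_L$ is a linear automorphism of $L_2(q^2)$. It must be trivial, so $\beta|_L$ is alternating. If $\beta|_L$ has rank one, then its two radicals agree by Corollary \ref{cor:proj}, so it is symmetric.

We use the fact that a quadratic form vanishing at all isotropic vectors of a unitary space of dimension at least $2$ is zero. Indeed, each nondegenerate line has $q+1\ge3$ isotropic points.

Suppose $\beta$ is alternating. Then $\dim V=4$ and $g^2$ is scalar, so $g$ is the graph involution with centralizer of type $Sp_4(q)$. This is a reflection of $O_6^-(q)$. It stabilizes totally isotropic lines $\gen{v,vg}$ and is not linear on them, so $q\le3$, as required.

Otherwise there is an isotropic $v$ with $\beta(v,v)\ne0$. Then $\beta$ is symmetric of rank one on each totally isotropic line through $v$. The form
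$$\beta_v(u,w)=\beta(u,w)-\beta(u,v)\beta(v,w)/\beta(v,v)$$
on $v^\perp/v$ is nondegenerate, and $\beta_v(u,u)=0$ for isotropic $u$. So $\beta_v$ is alternating, and $\dim V=4$.

Write $\beta(u,w)-\beta(w,u)=(u,wN)$ with $N$ semilinear. If $w$ is isotropic and $\beta(w,w)\ne0$, then the totally isotropic lines through $w$ span $w^\perp$, so $wN\in\gen w$. Each such line through $v$ has $q^2$ points $w$ of this kind. A nonzero semilinear map of a line has at most $q+1$ eigenpoints. So $N$ vanishes on $v^\perp$. An alternating form with a hyperplane in its radical is zero, so $\beta$ is symmetric.

Now $\beta_v$ is both symmetric and alternating, so $q=2$, and $g$ is an outer involution of $U_4(2).2\cong W(E_6)$. If $g$ is not a reflection, it is a product of three commuting reflections. Then it lies in $W(A_1)\times W(A_5)$ and acts on $A_6$ as a double transposition, which is impossible.

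\smallskip
Thus $U_4(2)$ has exactly four classes of nontrivial $2$-radical automorphisms. By Proposition \ref{prop:exc}, the transvections of $Sp_4(3)$ and the reflections of $O_5(3)$ provide four such classes. So Theorem \ref{th:lie} also holds for $PSp_4(3)$ with its building in characteristic $3$.

\section{Groups of Lie type of arbitrary rank}\label{sec:large}

\subsection{Linear groups}\label{ss:lin}

\begin{prop}
If $S=L_n(q)$, $n\ge3$, then $n=4$, $q\le3$, and $g$ is a symplectic polarity, that is, a reflection of $O_6^+(q)$.
\end{prop}

\begin{proof}
\emph{Collineations, $q\le3$.} For $n\le4$ use $L_3(2)\cong L_2(7)$, $L_4(2)\cong A_8$ and Theorem \ref{th:known}(b). Let $n\ge5$. If $g$ is irreducible, it maps a chamber to an opposite one by Lemma \ref{lem:aniso}(a). It then induces a nontrivial collineation on the residue of a point-hyperplane flag, contrary to induction. If $g$ is reducible, a composition series shows that $g$ is nonscalar on an invariant section of dimension between $3$ and $n-1$. This again contradicts induction.

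\emph{Collineations, $q\ge4$.} Let $x$ be a moved point and $L$ the line joining $x$ and $xg$. If $Lg\ne L$, then $Lg$ and $Lg^{-1}$ meet $L$ in the distinct points $xg$ and $x$, contrary to Corollary \ref{cor:proj}. So $Lg=L$, and $g$ acts on $L$ as one of the involutions in Theorem \ref{th:lie}. Hence $g^2=1$ and $q\in\{4,5,9\}$. For $q=4,9$, Lemma \ref{lem:lang} contradicts the previous paragraph. For $q=5$, the square of a matrix representing $g$ is a nonsquare scalar, so $n\ge4$. Then $g$ interchanges two independent $2$-spaces and their groups $SL_2(5)$, contrary to Lemma \ref{lem:basic}(b).

\emph{Dualities.} Here $g$ is given by a nondegenerate sesquilinear form $\beta$. If $\beta$ is nondegenerate on a subspace $U$, then $U$ is opposite to $Ug$, and by Lemma \ref{lem:res}(a) the form $\beta|_U$ defines a $2$-radical automorphism of $PSL(U)$.

Let $n=3$. We may assume $q\ge4$ by \S\ref{ss:rank1} and Proposition \ref{prop:six}. On a nondegenerate line the induced automorphism has order at most $2$. On a degenerate line the two radicals agree, by Corollary \ref{cor:proj}. So $\beta$ is reflexive, and we may take it symmetric or hermitian. If it is symmetric, there is a nondegenerate, nonalternating line with an isotropic point. The induced automorphism is then linear, nontrivial and has a fixed point, which is impossible. If $\beta$ is hermitian, restriction to a line gives $q\in\{4,9\}$. Then $g$ induces a polarity on $L_3(2)$ or $L_3(3)$, which has been excluded.

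Let $n\ge4$. If $\beta$ is not alternating, split off nonisotropic vectors as long as possible. We obtain three of them, or one of them and a hyperbolic plane. In both cases we have a nondegenerate $3$-space, a contradiction. If $\beta$ is alternating, then $g$ fixes a maximal totally isotropic subspace and interchanges the two factors $L_{n/2}(q)$ of its residue. These must be solvable, so $n=4$ and $q\le3$.
\end{proof}

\subsection{Symplectic, unitary and orthogonal groups}

Let $V$ be the natural module, of Witt index at least $3$, and not of type $O_6^+$. Suppose $g$ is induced by a semisimilarity. We say ``singular'' for isotropic in the symplectic and unitary cases. By \S\ref{ss:lin} and Lemma \ref{lem:res}(a):
\begin{enumerate}
\item[(A)] $g$ is scalar on each invariant totally singular subspace of dimension at least $3$;
\item[(B)] the form $\beta(a,b)=(ag,b)$ is degenerate on each totally singular $3$-space.
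\end{enumerate}

\emph{Step 1: $g$ fixes a singular point.} By (B) and Lemma \ref{lem:aniso}(a), there is a nonzero invariant totally singular subspace. Let $U$ be a minimal one. By (A), $\dim U\le2$. Suppose $\dim U=2$. By (A), $U$ is also maximal, so Lemma \ref{lem:aniso}(a) gives a singular $u\in U^\perp$ with $\beta(u,u)\ne0$.

Choose a singular $w\in u^\perp\setminus U^\perp$, and let $\gen l=U\cap w^\perp$. Then $\beta(l,l)=\beta(l,u)=\beta(u,l)=0$. Since $g$ moves $\gen l$, both $\beta(l,w)$ and $\beta(w,l)$ are nonzero. So $\beta$ is nondegenerate on $\gen{l,u,w}$, contrary to (B).

\emph{Step 2: for each fixed singular point $\gen v$, the map induced on $\bar V=v^\perp/v$ is a scalar multiple of the identity or of a reflection, and in the latter case $V$ is small.} This follows from Theorem \ref{th:lie} by induction, unless the reflection belongs to another space $V'$ with the same building. In type $D_4$ such a reflection does not preserve the set of points of $\bar V$. If $V'$ gives the dual quadrangle, choose a line of $V'$ moved by $g$. It contains a fixed point of the reflection. This point is an invariant totally singular line of $\bar V$ on which $g$ acts nontrivially, contrary to (A).

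Fix $v$, and scale $g$ so that it induces the identity or a reflection on $\bar V$. Then $g$ is an isometry. Let $\bar F$ be its fixed space in $\bar V$, and let $F\le v^\perp$ be the preimage.

\emph{Step 3: $g$ fixes $F$ pointwise.} If $\bar F$ is spanned by its totally singular lines, this follows from (A). Otherwise $\bar F$ is a nondegenerate hyperplane of Witt index one, and $V$ has type $U_6(2)$ or $O_7(3)$.

In the first case, each isotropic point of $\bar F$ gives an invariant line over $\F_4$. As $g$ is linear, it is scalar on this line by \S\ref{ss:rank1}.

In the second case $\bar F$ has type $O_4^-(3)$. If $vg=v$, then $g$ is unipotent on a hyperplane of type $O_6^-(3)$ containing $F$. It is trivial there by \S\ref{ss:rank2}. If $vg=-v$, then the $1$-eigenspace has type $O_4^-(3)$; take a singular vector $v_1$ in it. On $v_1^\perp/v_1$ the eigenvalues $1$ and $-1$ have multiplicities $2$ and $3$, contrary to Step 2.

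\emph{Step 4: conclusion.} Now $[V,g]\le F^\perp$, which has dimension at most $2$. Choose a singular $v_1\in F\setminus F^\perp$. Since $v_1$ is fixed and $v_1\notin[V,g]$, the map $g-1$ has the same rank on $v_1^\perp/v_1$ as on $V$. This rank is at most $2$, and the quotient has dimension at least $4$. So the scalar in Step 2 for $v_1$ equals $1$. Hence $\rk(g-1)=1$ and $V$ is small, as required.

\subsection{Triality}

Let $S=P\Omega_8^+(q)$, and suppose $\theta$ has order $3$.

First suppose $g$ stabilizes no proper residue. Then it maps a chamber to an opposite one. On a residue of type $A_1^3$ it permutes the components cyclically, so $q\le3$. For $q=2$ there are elements of orders $7$ and $15$, and for $q=3$ of orders $14$ and $20$, whose centralizers have order prime to $p$ \cite{Atlas}. By Lemma \ref{lem:aniso}(b), $D$ contains two such elements. The solvable group they generate has a Hall subgroup of order $35$ or $175$, hence an element of order $35$. But $S$ has no such element.

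So $g$ stabilizes a proper residue. Then some point $x$ is incident with $xg$, and hence with $xg^{-1}$. The residue $R$ of $x$ is a projective $3$-space, in which $H=xg$ is a plane and $z=xg^{-1}$ is a point. The map $g^{-1}$ takes the lines in $H$ bijectively to the lines through $z$.

Some line $\ell\subset H$ is skew to $\ell g^{-1}$. If $z\in H$, this holds because $q^2$ lines of $H$ miss $z$, while only $q+1$ lines through $z$ lie in $H$. If $z\notin H$, it holds because the duality $\ell\mapsto\ell g^{-1}\cap H$ of the plane $H$ has a nonabsolute line.

Choose a plane $H'\ne H$ containing $\ell$ but not $z$, and let $R'\subset R$ be its residue, of type $A_2$. For a chamber $c\in R$ we have
$$\pr_R(cg)=(\pr_{R\cap Rg^{-1}}c)g,\qquad \pr_R(cg^{-1})=(\pr_{R\cap Rg}c)g^{-1}.$$
Since $z$ is opposite to $H'$ in $R$, the residue $R'g$ projects onto the residue of $H$ in $R$, and then onto the residue of the line $\ell$ in $R'$. Likewise $R'g^{-1}$ projects onto the residue of the flag $(z,\ell g^{-1})$ in $R$, and then onto that of the point $\ell g^{-1}\cap H'$ in $R'$. This point is not on $\ell$. Lemmas \ref{lem:res}(b) and \ref{lem:sl3} give a contradiction.

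\subsection{Exceptional groups}

Let $\Delta$ have type $F_4$, $E_6$, $E_7$ or $E_8$, with Bourbaki's numbering. This includes ${}^2E_6(q)$. Recall that a residue of type $A_2$ admits no nontrivial $2$-radical automorphism.

Suppose $\Delta$ has type $F_4$ and $\theta\ne1$. No generator $s$ is conjugate to $\theta(s)$, so (N) applies to every panel. A displacement of maximal length is therefore $w_0$ (this fact is known; see \cite{PV}). Then $g$ induces a duality on a residue of type $B_2$, contrary to \S\ref{ss:rank2}.

In the other cases, let $J$ be the type of a minimal invariant residue. If $J$ is the whole diagram, then $g$ maps a chamber to an opposite one. It then acts nontrivially on a residue of type $A_2$ (of type $\{2,4\}$ in $E_6$), which is impossible. So $J$ is proper. A component of rank at least $2$ would be invariant by Lemma \ref{lem:basic}(b). By induction $g$ would stabilize a proper residue in it, contrary to minimality. Thus the nodes of $J$ are pairwise nonadjacent. For every $J'\supseteq J$ stable under $\theta$, there is an invariant residue of type $J'$.

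Let $\theta\ne1$, so the type is $E_6$. If $4\in J$, then $g$ acts nontrivially on the component $\{2,4\}$ of $J\cup\{2\}$. Otherwise it interchanges two components of type $A_2$ of $J\cup\{1,3,5,6\}$. Both are impossible.

Let $\theta=1$. If $J=\emptyset$, then $g$ fixes all neighbours of each fixed chamber, since every node lies in a subdiagram $A_2$. So $g=1$. Otherwise take $j\in J$, a middle node if possible in type $F_4$, and let $i$ be joined to $j$ by a single bond. The component of $J\cup\{i\}$ containing $j$ has type $A_2$, $A_3$ or $D_4$. On it, $g$ is nontrivial and preserves types. But reflections of $O_6^+(q)$ and $O_8^+(q)$ do not preserve types, so this contradicts induction.

Theorem \ref{th:lie} is proved.

\section{Sporadic groups}\label{sec:spor}

By Theorem \ref{th:known}(d), we may assume that $g$ is outer, so $G=\gen{S,g}=S.2$. Let $t$ be the involution in $\gen g$, and let $y$ be the odd part of $g$. If $t\in S$, then $4$ divides the order of $g$. By induction, $g$ acts trivially or exceptionally on each proper invariant simple section. In particular it acts with order at most $3$, and with order $3$ only on $PSp_{2m}(3)$ or $U_n(2)$. All subgroup structures below are from \cite{Atlas} and \cite[\S5.3]{GLS}.

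\subsection{Involutions outside the Fischer groups}

For $S=M_{12}$, $J_2$, $J_3$, $McL$, $He$, $HN$, $O'N$ there is one class of outer involutions. So $g$ is conjugate to $gu$ for every involution $u\in C_S(g)$. A conjugate of $g$ therefore acts as an inner involution on a section $A_5$, $L_2(7)$, $L_2(17)$, $M_{11}$, $A_7$, $A_{10}$, $J_1$, respectively. This is impossible.

For $Suz$, Glauberman's $Z^*$-theorem shows that $g$ is conjugate to some such $gu$. This acts nontrivially on $C_S(g)\cong J_2{:}2$ or $M_{12}{:}2$. In $M_{22}.2$, an outer involution lies in $L_3(4).2$ or in $PGL_2(11)$. In $HS.2$, both outer classes meet $M_{22}.2$. Each of these gives a contradiction.

\subsection{Other elements outside the Fischer groups}

The table gives an isolated prime $r$, a number $d$ as in Lemma \ref{lem:isol}, and the outer classes of order greater than $2$ with $|C_S(g)|>d$. The notation is that of Proposition \ref{prop:six}.
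$$\begin{array}{c|r|r|l}
S&r&d&\text{classes}\\ \hline
M_{12}&11&45&-\\
M_{22}&11&21&4_{48},\ 4_{32}\\
J_2&7&90&-\\
J_3&19&85&-\\
HS&11&175&4_{320},\ 6_{360}\\
McL&11&252&4_{720}\\
Suz&13&5940&8_{23040}\\
He&17&1029&6_{7560}\\
O'N&31&10944&-
\end{array}$$
By Lemma \ref{lem:isol}, only the listed classes need attention.

\emph{$M_{22}$.} If $g$ fixes one of the $22$ points, it acts nontrivially on $L_3(4)$. Otherwise $m_\chi=1$ for the character of degree $21$. The other members of $X$ have degree $280$, and $1/21+48/280<1$.

\emph{$HS$.} The class $4_{320}$ has fixed points in the action of degree $100$, so it acts nontrivially on $M_{22}$. The class $6_{360}$ acts with order $3$ on the subgroup $A_8$ of $C_S(t)\cong S_8$.

\emph{$McL$.} A $2$-element fixes one of the $275$ cosets of $U_4(3)$. So $g$ acts on $U_4(3)$ with order $4$.

\emph{$Suz$.} Here $g$ centralizes an element of order $5$, whose centralizer in $S$ is $5\times A_5$ or $5\times A_6$. Since $t$ lies in the alternating factor, $g$ acts on that factor with order $8$.

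\emph{$He$.} Here $g$ centralizes an involution $u\in S$. The group $C_S(u)/O_2(C_S(u))$ is almost simple with socle $L_3(4)$ or $L_3(2)$, and $y$ acts nontrivially on it.

\emph{$HN$.} If $t\notin S$, then $y\ne1$ acts nontrivially on $C_S(t)\cong S_{10}$. If $t\in2A$, then $C_G(t)=4.HS.2$, and $g$ must lie in the normal subgroup of order $4$. So $g$ centralizes an element of order $7$, whose centralizer in $S$ is $7\times A_5$. Then $g$ acts on this $A_5$ with order $4$.

If $t\in2B$, then $C_G(t)=2^{1+8}.(A_5\times A_5).2^2$. The quotient by $2^{1+8}$ acts on $2^8$ as $\Gamma O_4^+(4)$, and the outer elements are not $\F_4$-linear. By Lemma \ref{lem:basic}(b), $g$ normalizes both factors $A_5$, so it induces a transposition on each. It thus acts on $2^8$ as a semilinear involution, with $2^4$ fixed vectors. Hence $|C_S(g)|\le2\cdot2^4\cdot72=2304$. This contradicts Lemma \ref{lem:isol} with $r=19$ and $d=8910$.

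\subsection{The Fischer groups}

\emph{$Fi_{22}$.} The subgroup $2^{10}{:}M_{22}.2$ has odd index in $G$, and its outer elements act nontrivially on $M_{22}$. So $y\ne1$. If $t\notin S$, then $C_G(t)$ is $2\times O_8^+(2){:}S_3$ or $2^2\times Sp_6(2)$, or it lies in $2^7{:}Sp_6(2)$. Then $y$ acts nontrivially on $O_8^+(2)$ or $Sp_6(2)$, which is impossible. So $t\in S$. If $t\in2A$, then $g$ induces on $U_6(2)$ an automorphism that is not inner-diagonal, which is also impossible.

We claim that in the remaining cases $g$ lies in the stabilizer $N=2^{5+8}{:}(S_3\times S_6)$ of a hexad of transpositions. For $t\in2C$, the whole of $C_G(t)$ lies in such a subgroup. For $t=x_1x_2\in2B$, the element $y$ acts nontrivially on the section $U_4(2)$ of $C_G(t)$. So $g$ acts there as a reflection of order $3$, and it fixes one of the $45$ isotropic points. These points correspond to the hexads containing $x_1$ and $x_2$, which proves the claim.

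Now $g$ acts on the section $A_6$ of $N$ with order at most $2$, so $y\in2^{5+8}{:}3$. By the Frattini argument, $y$ commutes with an element of order $5$. Hence $y\in3A$ and $C_S(y)=3\times U_4(3).2$. As $t\in C_S(y)$, the element $g$ acts on $U_4(3)$ with order divisible by $4$, a contradiction.

\emph{$Fi_{24}'$.} Suppose $g$ centralizes a transposition $x$. Then $g\in\gen x\times Fi_{23}$, and Theorem \ref{th:known}(d) shows that the outer element $g$ is itself a transposition. So assume that $g$ centralizes no transposition. Then $t\notin2C$.

If $t\in2D$, then $t$ is a product of three commuting transpositions, and $C_G(t)=(2\times2^2.U_6(2)){:}S_3$. The other transpositions commuting with all three correspond bijectively to the isotropic points of $U_6(2)$. As $g$ acts on $U_6(2)$ trivially or as a reflection, it centralizes one of them, a contradiction.

If $t=x_1x_2\in2A$, then $C_G(t)=(2\times2.Fi_{22}).2$, and $g$ acts on $Fi_{22}$ trivially or as a transposition. So $g$ lies in a group generated by commuting transpositions. Then $g^2=1$, although $4$ divides the order of $g$.

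Let $t\in2B$. If $y=1$, then $g$ lies in a subgroup $2^{12}.M_{24}$, which has odd index. It acts trivially on $M_{24}$, and again $g^2=1$. So $y\ne1$. Since $C_G(t)=2^{1+12}.3U_4(3).2^2$ and $g$ acts on $U_4(3)$ with order at most $2$, we have $y\in2^{1+12}.3$. By the Frattini argument, $y$ commutes with elements of orders $5$ and $7$, so $y\in3A$ or $y\in3C$. Correspondingly, $C_S(y)=3\times O_8^+(3){:}3$, or $C_G(y)\le3^7{\cdot}O_7(3){:}2$. In both cases $t$ acts nontrivially on the simple section. So $g$ acts on it with order divisible by $4$, a final contradiction.

\medskip
Theorem \ref{th:main} follows, and with it Theorem \ref{th:three} and Corollaries \ref{cor:two} and \ref{cor:simple}. \qed

\end{document}
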